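\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\M}{\mathscr{M}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Walks in cones, harmonic functions and long jumps]{Random walks in cones,\\ uniqueness of harmonic functions\\ and long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a centered lattice random walk, killed outside a convex cone of exponent $p$, has at most one positive harmonic function as soon as its increments have a moment of order $\max(2,p-1)$, with an extra logarithm when $p=3$. This condition does not involve the dimension, and its order is optimal: below it, we construct walks in the quarter plane whose minimal Martin boundary is infinite. This disproves a conjecture of Raschel. More precisely, finite variance guarantees uniqueness in the quarter plane if and only if the correlation of the two coordinates exceeds $-1/2$.
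\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Context}
Each positive harmonic function of a random walk killed outside a cone gives, through a Doob transform, a way of keeping the walk in the cone for ever. Brownian motion has only one such function $u$, up to a factor. It is homogeneous, and its degree $p$ is called the exponent of the cone. For the quarter plane and coordinates with correlation $\varrho\in(-1,1)$, one has
\begin{equation}
\label{eq:p}
 p=\pi/\theta,\qquad \theta=\arccos(-\varrho).
\end{equation}
A centered walk with finite variance rescales to Brownian motion, and may be expected to share this uniqueness. Raschel \cite{Ra} proved it for walks with small steps in the quarter plane. He conjectured \cite[Conjecture 1]{Ra} that the Martin boundary remains a single point for all zero drift walks in that domain with square integrable increments.

The purpose of this article is to find how many moments uniqueness really requires. Four methods have been applied to the problem so far.

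\subsubsection*{1} The method of \cite{Ra} solves a functional equation by means of a conformal mapping, and produces an explicit formula. Harmonic functions have since been constructed along these lines for some walks with larger jumps \cite{HRT}.

\subsubsection*{2} Boundary Harnack inequalities give uniqueness in orthants \cite{BMS} and in Lipschitz domains \cite{MS}. The walks may be inhomogeneous, but their jumps are bounded.

\subsubsection*{3} The best general result for unbounded jumps is due to Duraj, Raschel, Tarrago and Wachtel \cite{DRTW}. They deduce uniqueness in a convex cone of $\R^d$ from the asymptotics of the Green function, assuming a moment of order larger than
\[
 p+p'+d-2+(2-p)^+ ,
\]
where $p'\in[1,p]$ is the largest exponent of a tangent cone. The order may be equal to this number for smooth cones, so that it is $\max(3,p+1)$ in the quarter plane. They also show by examples that such moments are needed for their asymptotics.

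\subsubsection*{4} Ignatiouk-Robert \cite{IR} extends ladder heights to cones. Her method needs no moments, and gives existence and uniqueness when the exit time has infinite mean. It leaves uniqueness open when the exit time is integrable, which is the usual situation for $p>2$, that is, for $\varrho<0$.

\smallskip

Existence has been studied separately by Denisov and Wachtel. In convex cones they require a moment of order $p$ if $p>2$, and of order larger than $2$ otherwise \cite{DW15,DW19}. For sufficiently smooth cones, the latter condition can be weakened to $\E[|X|^2\log(1+|X|)]<\infty$, where $X$ is an increment \cite{DW24}. Fewer moments may suffice when $u$ is a polynomial \cite{DFZ}.

The following heuristic explains the threshold that we obtain. In the quarter plane, a diffusive path reaches distance $R$ from both axes with probability about $R^{-p}$. If a jump $(R,-\ell)$ has probability $m$, the walk can instead climb to height $\ell$, make this jump, and then move away from the horizontal axis. For fixed $\ell$ this has probability about $m/R$, so the second route is the better one when $m\gg R^{1-p}$. Such a value of $m$ is compatible with a finite variance when $p>3$. By interlacing several sequences of these jumps, one can offer the walk several distinct routes to infinity.

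\subsection*{Results}
For a real number $a$, we introduce the condition
\begin{equation*}
\tag{M$_a$}
 \begin{cases}
 \E|X|^2<\infty&\text{if } a<2,\\
 \E[|X|^2\log(1+|X|)]<\infty&\text{if } a=2,\\
 \E|X|^a<\infty&\text{if } a>2.
 \end{cases}
\end{equation*}
Killed walks are assumed irreducible, and harmonic functions are counted up to a constant factor.

\subsubsection*{1} In every convex cone and every dimension, (M$_{p-1}$) implies that there is at most one positive harmonic function, and (M$_p$) that there is exactly one (Theorem \ref{thm:main} in Section \ref{sec:uniq}). The proof rests on the estimates of Section \ref{sec:est}, and uses neither local limit theorems nor Green function asymptotics.

\subsubsection*{2} In the quarter plane, for every $p\geq3$ we construct a centered walk with finite variance and infinitely many linearly independent positive harmonic functions. If $p>3$, the walk can be chosen so that $\E\phi(|X|)<\infty$, for any prescribed function $\phi(t)=o(t^{p-1})$ (Theorem \ref{thm:counter} in Section \ref{sec:counter}).

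\subsubsection*{3} It follows that the conjecture of \cite{Ra} is false, and that no moment of fixed order repairs it. On the other hand, finite variance does imply uniqueness whenever $\varrho>-1/2$ (Section \ref{sec:appl}).

\section{Estimates for harmonic functions}
\label{sec:est}

\subsection{Harmonic functions for walks in convex cones}
Let $S_n=S_0+X_1+\cdots+X_n$, where the $X_k$ are independent copies of $X$, and write $\Pb_x$ for the law of the walk started at $x$. Our assumptions are:
\begin{enumerate}[label={\rm(H\arabic*)}]
\item\label{H1} $X$ takes its values in a lattice $\Lambda\subset\R^d$ of rank $d$, and has zero mean and identity covariance matrix;
\item\label{H2} $K\neq\R^d$ is a closed convex cone with vertex $0$ and non-empty interior;
\item\label{H3} the walk killed at $\tau=\inf\{n\geq0:S_n\notin K\}$ is irreducible on $E=K\cap\Lambda$.
\end{enumerate}
Any non-degenerate covariance is reduced to the identity by a linear map. The state space $\{1,2,\ldots\}^2$ of \cite{Ra} is a translate of $\Z_+^2=\{0,1,\ldots\}^2$, so it fits this framework.

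We denote by $u$ the classical positive harmonic function of the interior of $K$ that vanishes on $\partial K$, and by $p\geq1$ its degree of homogeneity \cite{BS}.

Functions on $E$ are always extended by $0$ to $\Lambda$, and we put $Pf(x)=\E f(x+X)$ for $x\in E$. A function $f\geq0$ is harmonic if $Pf=f$, and superharmonic if $Pf\leq f$. By \ref{H3}, such a function is either zero or positive on $E$. A positive harmonic function $h$ is minimal if every harmonic function between $0$ and $h$ is a multiple of $h$. By the Martin representation theorem \cite{Dy}, every positive harmonic function is an integral of minimal ones.

Let $\delta(x)$ be the distance from $x$ to $\R^d\setminus K$, and write $x\preceq y$ if $y-x\in K$. We fix $e\in\Lambda$ with $\delta(e)\geq1$. For $x\in K$ and $t\geq0$,
\begin{equation}
\label{eq:order}
 |x|\leq t\ \Rightarrow\ x\preceq te,\qquad\quad
 \delta(x)\geq t|e|\ \Rightarrow\ x\succeq te\ \Rightarrow\ \delta(x)\geq t.
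\end{equation}
Let $\I$ be the class of non-negative superharmonic functions that are non-decreasing for $\preceq$. Their extensions by $0$ are non-decreasing on $\Lambda$. For $f\in\I$ and $t\geq0$, we set
\[
 f^*(t)=f(\lceil t\rceil e).
\]
The letters $c$ and $C$ denote positive constants that may change from line to line. In Sections \ref{sec:est} and \ref{sec:uniq} they depend only on $K$, $e$, the law of $X$ and the exponents involved.

\subsection{Monotonicity}
The following property was discovered by Ignatiouk-Robert \cite[Theorem 1]{IR}. We follow her argument of Choquet--Deny type, with Jensen's inequality in place of her large deviation estimates.

\begin{lem}
\label{lem:mono}
Every minimal harmonic function $h$ belongs to $\I$.
\end{lem}

\begin{proof}
For $x,y\in E$, put $T_yf(x)=f(x+y)$. Since $E+y\subset E$, we have $PT_yf\leq T_yPf$ for $f\geq0$, so $T_yh$ is superharmonic. Translating by $x$ a path from $0$ to $y$ in $E$, and a path from $y$ to $0$, shows that $T_yh/h$ is bounded above and below by positive constants. The decreasing limit of $P^nT_yh$ is harmonic. By minimality, it follows that
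\[
 T_yh=\gamma(y)h+g_y,\qquad \gamma(y)>0,\quad g_y\geq0,\quad P^ng_y\to0 .
\]
As $P^nT_zg_y\leq T_zP^ng_y\to0$, we get $\gamma(y+z)=\gamma(y)\gamma(z)$. Since $E-E=\Lambda$, there is $a\in\R^d$ such that $\gamma(y)=\exp(a\cdot y)$.

Harmonicity at $x+y$ gives $T_yh(x)\geq h(x)\E[\gamma(y+X);\,y+X\in K]$. Applying $P^n$ and letting $n\to\infty$, we find $\E[\exp(a\cdot X);\,y+X\in K]\leq1$. With $y=ke$ and $k\to\infty$, this becomes $\E\exp(a\cdot X)\leq1$. By \ref{H1} and the strict Jensen inequality, $a=0$. Hence $T_yh\geq h$.
\end{proof}

\subsection{Harnack inequalities}
By Donsker's theorem there is $t_0\geq1$ such that, for all real $t\geq t_0$ and all $x\in E$ with $x\succeq te$,
\begin{equation}
\label{eq:donsker}
 \Pb_x[\tau>\lfloor t^2\rfloor,\ S_{\lfloor t^2\rfloor}\succeq2te]\geq c.
\end{equation}
Indeed, increments that realize this event from $te$ also realize it from $x$.

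\begin{lem}
\label{lem:harnack}
Every $f\in\I$ has the following properties:
\begin{enumerate}[label={\rm(\roman*)}]
\item $f^*(1)\leq Cf(0)$, and $f^*(2t)\leq Cf^*(t)$ for $t\geq0$;
\item $cf^*(\delta(x))\leq f(x)\leq f^*(|x|)$ for $x\in E$;
\item $f(y+z)\leq Cf(y)$ for $y,z\in\Lambda$ such that $\delta(y)\geq|e|(1+|z|)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) it is enough to consider integers $t$. The bound follows from \eqref{eq:donsker} if $t\geq t_0$, and the finitely many other inequalities follow from \ref{H3}. Item (ii) is a consequence of (i) and \eqref{eq:order}. For (iii), let $t=\lfloor|z|\rfloor+1$. Then $y-te\in E$, and (i) applied to $T_{y-te}f\in\I$ gives $f(y+z)\leq f(y+te)\leq Cf(y)$.
\end{proof}

\subsection{Decay at the boundary}
We first need a classical gambler's ruin estimate. We prove it in order to check that it is uniform over the supporting half-spaces of $K$.

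\begin{lem}
\label{lem:ruin}
For $x\in E$ and $n\geq1$,
\[
 n\Pb_x[\tau>n]\leq\E_x[\tau\wedge n]\leq C(1+\delta(x))\sqrt n.
\]
\end{lem}

\begin{proof}
By convexity there is a unit vector $\xi$ such that $\xi\cdot x=\delta(x)$ and $\xi\cdot z\geq0$ for $z\in K$. Put $Y_k=\xi\cdot(S_k-S_0)$ and $m_k=\max_{j\leq k}(-Y_j)$. Let $2c_0>0$ be the minimum of $\E(\xi'\cdot X)^+$ over unit vectors $\xi'$. The variable $m_{k+1}$ has the law of $(m_k-\xi\cdot X)^+$, with $X$ independent of $m_k$. Together with Kac's identity $\E m_k=\sum_{j=1}^k\E Y_j^-/j$ \cite{Kac}, this gives
\[
 c_0\Pb[m_k\leq c_0]\leq\E(\xi\cdot X-m_k)^+=\E m_{k+1}-\E m_k\leq(k+1)^{-1/2}.
\]
Thus $\tau_a=\inf\{k:Y_k<-a\}$ satisfies $\E[\tau_{c_0}\wedge n]\leq C\sqrt n$. The function $a\mapsto\E[\tau_a\wedge n]$ is non-decreasing, and subadditive by the strong Markov property. Finally, $\tau\leq\tau_{\delta(x)}$.
\end{proof}

\begin{lem}
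\label{lem:boundary}
Let $t\geq1$ be an integer, and let $f\in\I$ satisfy $Pf(z)=f(z)$ for all $z\in E$ with $|z|\leq2t$. Then
\[
 f(x)\leq C(1+\delta(x))f^*(t)/t,\qquad |x|\leq t.
\]
\end{lem}

\begin{proof}
We first bound $J=\E[f(2te+X);\,|X|>t]$. Start the walk at $3te$, and let $\eta$ be its exit time from the closed ball of radius $t/2$ around that point. Every point of this ball is $\succeq2te$, and every jump longer than $t$ leaves the ball. Therefore $f(3te)\geq J\,\E\eta$. By Wald's identity $d\,\E\eta\geq t^2/4$, and so $J\leq Cf^*(t)/t^2$.

Now start at $x\in E$, and let $\zeta=\tau\wedge t^2\wedge\inf\{n:|S_n|>2t\}$, so that $f(x)=\E_xf(S_\zeta)$. By monotonicity, the event $|X_\zeta|>t$ contributes at most $J\,\E_x\zeta$. On its complement $f(S_\zeta)\leq f^*(3t)$, and $f(S_\zeta)=0$ unless $\zeta=t^2$ or $|S_\zeta-x|>t$. By Markov's inequality and Wald's identity, these two events have total probability at most $(1+d)\E_x\zeta/t^2$. Hence $f(x)\leq Cf^*(t)\E_x\zeta/t^2$, and Lemma \ref{lem:ruin} concludes the proof.
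\end{proof}

\subsection{Comparison with the exit time}
The next inequality is a form of the ladder decomposition of \cite{IR}. For $s\in(0,1)$, let $A_s(x)=\sum_{n\geq0}s^n\Pb_x[\tau>n]$.

\begin{lem}
\label{lem:ladder}
If $h$ is minimal harmonic, then $A_s(x)/A_s(0)\leq h(x)/h(0)$ on $E$. In particular, if $\E_0\tau<\infty$, then $\E_x\tau\leq h(x)\E_0\tau/h(0)$.
\end{lem}

\begin{proof}
Let $\eta=\inf\{n:S_n-S_0\notin K\}$. Under $\Pb_x$ we have $1\leq\eta\leq\tau$, and $\eta$ has the law of $\tau$ under $\Pb_0$. Thus $A_s(x)\leq A_s(0)+s\E_xA_s(S_\eta)$. On the other hand, by Lemma \ref{lem:mono},
\[
 h(x)-\E_x[h(S_\eta);\,\eta\leq n]=\E_0[h(x+S_n);\,\tau>n]\geq h(0),
\]
so $h(x)\geq h(0)+s\E_xh(S_\eta)$. The function $D=A_s/A_s(0)-h/h(0)$ is bounded above, and $D(x)\leq s\E_xD(S_\eta)\leq s\sup D^+$. Therefore $D\leq0$.
\end{proof}

\subsection{A growth lemma}
The exponent of the cone enters our argument only through the following statement, which is proved in Appendix \ref{sec:app}.

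\begin{lem}
\label{lem:growth}
Suppose either that $q>p$, or that $q=p>1$ and {\rm(M$_2$)} holds. Then, for every $f\in\I$,
\[
 f^*(r)\leq C(r/s)^qf^*(s),\qquad 1\leq s\leq r.
\]
\end{lem}

\section{Uniqueness and existence}
\label{sec:uniq}

This section is devoted to our first main result.

\begin{thm}
\label{thm:main}
Assume \ref{H1}--\ref{H3}.
\begin{enumerate}[label={\rm(\roman*)}]
\item Under {\rm(M$_{p-1}$)}, any two positive harmonic functions are proportional.
\item Under {\rm(M$_p$)}, there is exactly one positive harmonic function up to a factor. For $p>2$, this remains true under the weaker assumptions {\rm(M$_2$)}, {\rm(M$_{p-1}$)} and $\E[\delta(X)|X|^{p-1}]<\infty$.
\end{enumerate}
\end{thm}

To prove (i), we take two minimal harmonic functions $h$ and $g$. It suffices to find a non-zero harmonic function lying below multiples of both. Section \ref{sub:infinite} treats the case $\E_0\tau=\infty$. The main case, $\E_0\tau<\infty$, occupies Sections \ref{sub:trunc}--\ref{sub:end}. There we show that $h^*(t)$ and $g^*(t)$ are both at least of the order of $1/Q_t(x)$, where $x$ is a suitable point and
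\[
 Q_t(x)=\Pb_x[S_k\succeq te\text{ for some }k<\tau].
\]
Existence is proved in Section \ref{sub:exist}.

\subsection{Non-integrable exit time}
\label{sub:infinite}
This case is due to \cite{IR}. The function $f_s=A_s/A_s(0)$ satisfies $f_s=1/A_s(0)+sPf_s$ and $f_s(0)=1$. By Lemma \ref{lem:ladder}, it lies below $h/h(0)$ and $g/g(0)$. If $\E_0\tau=\infty$, then $A_s(0)\to\infty$ as $s\to1$. By dominated convergence, any pointwise limit point of $f_s$ is harmonic, and it is the function required.

\subsection{The truncated walk}
\label{sub:trunc}
We start the walk at $x=Re$, where $R$ is a large integer, and abbreviate $Q_t=Q_t(Re)$. Constants will not depend on $R$. The function $t\mapsto Q_t$ is non-increasing and equals $1$ on $[0,R]$. If $R\geq2t_0$, then \eqref{eq:donsker} gives $Q_t\leq CQ_{2t}$ for all $t$. So, for some constant $\beta$,
\begin{equation}
\label{eq:Qdoubling}
 Q_s\leq C(t/s)^\beta Q_t,\qquad 0<s\leq t.
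\end{equation}
We truncate the increments at the diffusive scale, by setting
\[
 r_k=\sqrt{R^2+k},\qquad \sigma=\inf\{k\geq1:|X_k|>r_{k-1}\}.
\]

\begin{lem}
\label{lem:survival}
For all large $R$ and all $n\geq0$, we have $\Pb_x[\tau>n]\leq CQ_{r_n}$.
\end{lem}

\begin{proof}
Put $a_n=\Pb_x[\tau>n]$ and $M_n=\max_{k\leq n}a_k/Q_{\sqrt k}$. Let $\eta\in(0,1)$ and $n\geq2$. A surviving path that has not entered $\eta\sqrt n\,e+K$ by time $\lfloor n/2\rfloor$ is then within distance $\eta|e|\sqrt n$ of $\partial K$. By Lemma \ref{lem:ruin},
\[
 a_n\leq Q_{\eta\sqrt n}+C(\eta+n^{-1/2})\,a_{\lfloor n/2\rfloor}.
\]
With \eqref{eq:Qdoubling} this yields $a_n/Q_{\sqrt n}\leq C\eta^{-\beta}+C(\eta+n^{-1/2})M_n$. Fix $\eta$ and $n_0$ so that the coefficient of $M_n$ is at most $1/2$ for $n\geq n_0$. If $R^2\geq n_0$, then $a_n/Q_{\sqrt n}\leq1$ for $n\leq n_0$. Hence $M_n\leq C$ for all $n$. Finally, $Q_{\sqrt n}=Q_{\max(R,\sqrt n)}\leq CQ_{r_n}$.
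\end{proof}

\begin{lem}
\label{lem:moments}
For every $m\geq1$, all large $R$ and all $n\geq0$,
\[
 \E_x[(1+|S_n|/r_n)^m;\,\tau\wedge\sigma>n]\leq CQ_{r_n}.
\]
\end{lem}

\begin{proof}
We may assume that $m>\max(2,\beta)$. Let $n_j=(4^j-1)R^2$, so that $r_{n_j}=2^jR$. For the indices $j\geq0$ such that $n_j<n$, put
\[
 Z_j=\sum_{n_j<k\leq n_{j+1}\wedge n}X_k\one\{|X_k|\leq r_{k-1}\}.
\]
This sum has at most $4^{j+1}R^2$ independent terms. Each is bounded by $2^{j+1}R$, has second moment at most $d$, and has mean of norm at most $d/(2^jR)$. Rosenthal's inequality gives $\E|Z_j|^m\leq C(2^jR)^m$.

On $\{\sigma>n\}$ we have $S_n-x=\sum_jZ_j$, and $Z_j$ is independent of $\{\tau>n_j\}$. Minkowski's inequality, Lemma \ref{lem:survival} and \eqref{eq:Qdoubling} therefore give
\begin{align*}
 \E_x[|S_n-x|^m;\,\tau\wedge\sigma>n]^{1/m}
 &\leq C\sum_j2^jR\,Q_{2^jR}^{1/m}\\
 &\leq Cr_nQ_{r_n}^{1/m}\sum_j(2^jR/r_n)^{1-\beta/m}.
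\end{align*}
The last sum is bounded, because $2^jR\leq r_n$. Since $|x|\leq|e|r_n$, one more use of Lemma \ref{lem:survival} finishes the proof.
\end{proof}

\subsection{Contribution of the long jumps}
From now on (M$_{p-1}$) is in force. We choose $q\in(p,3)$ if $p<3$, and $q=p$ otherwise. Lemma \ref{lem:growth} applies in both cases. Define $\omega(r)=\E[(|X|/r)^{q-1};\,|X|>r]$. Then
\begin{equation}
\label{eq:omega}
 \sum_{k\geq1}\omega(\sqrt k)=\E\Big[|X|^{q-1}\sum_{1\leq k<|X|^2}k^{-(q-1)/2}\Big]<\infty.
\end{equation}
Indeed, the variable inside the expectation is of order $|X|^2$, $|X|^2\log|X|$ or $|X|^{q-1}$, according as $q<3$, $q=3$ or $q>3$.

\begin{lem}
\label{lem:jump}
For $z\in E$ and $r\geq1$,
\[
 \E[h(z+X);\,|X|>r]\leq C\,\E[h(X);\,|X|>r]+C(1+|z|/r)^qh^*(r)\omega(r).
\]
\end{lem}

\begin{proof}
Let $y\in\Lambda$ with $|y|>r$. If $\delta(y)\geq|e|(1+|z|)$, then $h(z+y)\leq Ch(y)$ by Lemma \ref{lem:harnack}. Otherwise $\delta(z+y)\leq C(1+|z|)$. In that case we apply Lemma \ref{lem:boundary} with $t=\lceil|y|+|z|\rceil$, and then Lemma \ref{lem:growth}:
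\[
 h(z+y)\leq C(1+|z|)h^*(r)r^{-q}t^{q-1}\leq C(1+|z|/r)^qh^*(r)(|y|/r)^{q-1}.\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:key}
If $\E_0\tau<\infty$, then for all large $R$,
\[
 \inf_{n\geq0}h^*(r_n)Q_{r_n}>0.
\]
\end{prop}

\begin{proof}
Optional stopping at $n\wedge\sigma\wedge\tau$ gives
\[
 h(x)=\E_x[h(S_n);\,\tau\wedge\sigma>n]
 +\sum_{k<n}\E_x[h(S_{k+1});\,|X_{k+1}|>r_k,\ \tau\wedge\sigma>k].
\]
In the first term we use $h(z)\leq C(1+|z|/r_n)^qh^*(r_n)$, and in the others Lemma \ref{lem:jump}. By Lemma \ref{lem:moments},
\begin{equation}
\label{eq:three}
 h(x)\leq Ch^*(r_n)Q_{r_n}+C\,\E_x\tau\cdot\E[h(X);\,|X|>R]+C\sum_{k\geq0}h^*(r_k)Q_{r_k}\omega(r_k).
\end{equation}
Since $\E h(X)=h(0)$ is finite, Lemma \ref{lem:ladder} shows that the second term is $o(h(x))$ as $R\to\infty$. Next, stopping the walk at its entrance into $te+K$ gives $h^*(t)Q_t\leq Ch(x)$, by Lemma \ref{lem:harnack}(ii). The third term is thus at most $Ch(x)\sum_{k\geq R^2}\omega(\sqrt k)$, which is $o(h(x))$ by \eqref{eq:omega}. Neither bound depends on $n$. For large $R$, \eqref{eq:three} therefore gives $h(x)\leq Ch^*(r_n)Q_{r_n}$ for every $n$.
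\end{proof}

\subsection{End of the proof of uniqueness}
\label{sub:end}
Assume that $\E_0\tau<\infty$, and fix $R$ so that Proposition \ref{prop:key} holds for both $h$ and $g$. The function $f=\min(h,g)$ belongs to $\I$. Let $\zeta_n$ be the entrance time into $r_ne+K$. By Lemma \ref{lem:harnack}(ii), there is $c_1>0$ such that
\[
 \E_x[f(S_{\zeta_n});\,\zeta_n<\tau]\geq cf^*(r_n)Q_{r_n}\geq c_1,\qquad n\geq0.
\]
Fix $k$. Since $f$ is superharmonic, the paths with $\zeta_n>k$ contribute at most $P^kf(x)$ to this expectation. Hence
\[
 c_1\leq P^kf(x)+\sum_{j\leq k}\E_x[f(S_j);\,\delta(S_j)\geq r_n,\ \tau>j].
\]
The sum tends to $0$ as $n\to\infty$, by dominated convergence. So $P^kf(x)\geq c_1$ for all $k$. The decreasing limit of $P^kf$ is then a non-zero harmonic function below $h$ and $g$, which proves (i).

\subsection{Existence}
\label{sub:exist}
Let $q=\max(p,2)$. Under either set of assumptions in (ii), Lemma \ref{lem:growth} applies and $\E[(1+\delta(X))(1+|X|)^{q-1}]$ is finite. For an integer $t\geq t_0$, put $f_t(x)=Q_t(x)/Q_t(0)$. This function belongs to $\I$, is harmonic at the points outside $te+K$, and equals $1$ at $0$. Thus $f_t^*(s)\leq Cs^q$ for $s\geq1$, and in particular $1/Q_t(0)=f_t^*(t)\leq Ct^q$. We claim that
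\begin{equation}
\label{eq:dom}
 f_t(x)\leq C(1+\delta(x))(1+|x|)^{q-1},\qquad x\in E.
\end{equation}
Let $s=\lfloor|x|\rfloor+1$. If $2s<t$, this follows from Lemma \ref{lem:boundary} at scale $s$. If $t\leq2s$, it follows from $cQ_t(x)\leq\Pb_x[\tau>t^2]\leq C(1+\delta(x))/t$, see \eqref{eq:donsker} and Lemma \ref{lem:ruin}. By \eqref{eq:dom} and dominated convergence, any pointwise limit point of $f_t$ as $t\to\infty$ is harmonic and equals $1$ at $0$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Walks with infinitely many harmonic functions}
\label{sec:counter}

We now work in the quarter plane $\Z_+^2$, in its original coordinates, with $p$ given by \eqref{eq:p}.

\begin{thm}
\label{thm:counter}
Let $-1<\varrho\leq-1/2$. There is a random walk on $\Z^2$ with zero mean, finite variance and correlation $\varrho$ which, when killed outside $\Z_+^2$, is irreducible and has infinitely many linearly independent positive harmonic functions.

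If $\varrho<-1/2$, and if $\phi:\R_+\to\R_+$ satisfies $\phi(t)=o(t^{p-1})$ as $t\to\infty$, the walk can be chosen so that $\E\phi(|X|)<\infty$.
\end{thm}

The walk will be a limit of walks with bounded jumps. Each of these has a single harmonic function, but also a family of potentials $F^\ell$ that are harmonic below height $\ell$ (Section \ref{sub:pot}). In Section \ref{sub:long} we show that one additional long jump brings the harmonic function close to any chosen $F^\ell$, while hardly moving the potentials. Section \ref{sub:raise} gives a second perturbation, needed only for $\varrho=-1/2$. We iterate in Section \ref{sub:ind}.

\subsection{Notation and supersolutions}
It is convenient not to normalize the jump measures. For a finite measure $\mu$ on $\Z^2$ and a function $f$ on $\Z_+^2$, extended by $0$, let
\[
 L_\mu f(x)=\sum_y\mu(y)\,(f(x+y)-f(x)),\qquad x\in\Z_+^2.
\]
The equation $L_\mu f=0$ expresses harmonicity for the walk whose jump law is proportional to $\mu$. We write $\one_y$ for the unit mass at $y$, and $\|\cdot\|$ for the total variation norm. Convergence of functions is pointwise.

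Let $\mathscr S=\{\pm(1,0),\pm(0,1),\pm(1,-1)\}$. For $0<b<1/3$, let $\M_b$ be the set of finitely supported measures that charge every point of $\mathscr S$, have zero mean, and have matrix of second moments
\[
 \Sigma_b=\begin{pmatrix}1+b&b-1\\ b-1&1+b\end{pmatrix}.
\]
For example, one may put mass $b$ on each of $\pm(1,0)$ and $\pm(0,1)$, and mass $(1-b)/2$ on each of $\pm(1,-1)$. The correlation is $(b-1)/(b+1)$. Thus $b<1/3$ means $p>3$, and the limiting value $b=1/3$ corresponds to $\varrho=-1/2$. The associated differential operator is
\[
 \mathcal G=\tfrac12(\partial_1-\partial_2)^2+\tfrac b2(\partial_1+\partial_2)^2 .
\]

Given an integer $N\geq1$, write $\hat x=x+(N,N)$. For a function $g\geq0$ on $\R_+^2$, define $\hat g(x)=g(\hat x)$ on $\Z_+^2$. If both coordinates of $y$ are at least $-N$, then $\hat g(x+y)\leq g(\hat x+y)$. Taylor's formula therefore bounds $L_\mu\hat g$ from above when all the jumps have this property. We use two kinds of functions $g$.

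\subsubsection*{Cubic polynomials}
For $\varepsilon\geq0$, let $f_\varepsilon(x)=x_1x_2(x_1+x_2)+\varepsilon(x_1+x_2)^3$. For $\mu\in\M_b$, with $t=\hat x_1+\hat x_2$, the Taylor expansion gives
\begin{equation}
\label{eq:cubic}
 L_\mu\hat f_\varepsilon(x)\leq(3b-1+12b\varepsilon)\,t+\sum_y\mu(y)f_\varepsilon(y).
\end{equation}

\subsubsection*{Homogeneous functions}
A linear map that reduces $\Sigma_b$ to the identity sends the quarter plane to a wedge, which we write as $\{|\vartheta|\leq\theta/2\}$ in polar coordinates $(r,\vartheta)$. For $0<a<p$, consider
\[
 u=r^p\cos(p\vartheta),\qquad w_a=r^a\cos\big(\tfrac{a+p}2\vartheta\big)
\]
as functions on $\R_+^2$. They satisfy
\[
 u\asymp\min(x_1,x_2)|x|^{p-1},\qquad w_a\asymp|x|^a,\qquad \mathcal Gu=0,\qquad \mathcal Gw_a\leq-c|x|^{a-2}.
\]
Let $\nu$ be a measure of bounded mass on a fixed finite set, with first moment $\mathfrak m$ and second moments $\Sigma_b+\Sigma'$. If $g$ is $u$ or $w_a$, with degree $\alpha$, then for large $N$, and with $C$ independent of $N$,
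\begin{equation}
\label{eq:homog}
 L_\nu\hat g(x)\leq\mathcal Gg(\hat x)+C\big(|\mathfrak m|\,|\hat x|^{\alpha-1}+|\Sigma'|\,|\hat x|^{\alpha-2}+|\hat x|^{\alpha-3}\big).
\end{equation}

\subsection{A family of potentials}
\label{sub:pot}
Let $\mu\in\M_b$. By Theorem \ref{thm:main}, there is a unique positive harmonic function $V_\mu$ on $\Z_+^2$ with $V_\mu(0)=1$. It is minimal, hence non-decreasing in both coordinates.

Likewise, the second coordinate of the walk, killed outside $\Z_+$, has a unique positive harmonic function $v_\mu$ with $v_\mu(0)=1$. It is the renewal function of the strict descending ladder heights \cite{BD}, so that $v_\mu(k)\leq k+1$ for $k\geq0$. By Theorem \ref{thm:main} again, $z\mapsto v_\mu(z_2)$ is the only positive harmonic function on the half-plane $\Z\times\Z_+$ that equals $1$ at the origin.

For an integer $\ell\geq1$, let $U_\mu^\ell$ be the smallest non-negative solution of
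\begin{equation}
\label{eq:poisson}
 -L_\mu U(x)=v_\mu(x_2-\ell),\qquad x\in\Z_+^2,
\end{equation}
where $v_\mu=0$ on the negative integers. It is the Green potential of the right-hand side, and lies below every non-negative supersolution. It is finite by \eqref{eq:cubic}, with $\varepsilon=0$ and $N$ large. We normalize it by setting $F_\mu^\ell=U_\mu^\ell/U_\mu^\ell(0)$.

\begin{lem}
\label{lem:pot}
Let $\mu\in\M_b$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The functions $F_\mu^\ell$, $\ell\geq1$, are linearly independent, and $F_\mu^\ell\to V_\mu$ as $\ell\to\infty$.
\item If $U\geq0$ solves \eqref{eq:poisson} and $U=O(|x|^a)$ at infinity for some $a<p$, then $U=U_\mu^\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $L_\mu F_\mu^\ell$ vanishes for $x_2<\ell$ but not for $x_2=\ell$, which gives independence. By irreducibility, the normalized superharmonic functions $F^\ell_\mu$ are bounded at each point. Their limit points are harmonic, since $\mu$ has finite support, and are therefore equal to $V_\mu$.

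For (ii), take $a'\in(\max(a,0),p)$. By \eqref{eq:homog}, $\hat w_{a'}$ is superharmonic for large $N$. The non-negative harmonic function $U-U_\mu^\ell$ is $o(\hat w_{a'})$ at infinity. By the maximum principle in large boxes, it is at most $\eta\hat w_{a'}$ for every $\eta>0$.
\end{proof}

\begin{lem}
\label{lem:stable}
Let $\mu\in\M_b$ and $\mu_R\in\M_{b'}$, with $\|\mu_R-\mu\|\to0$ as $R\to\infty$. Assume that the second coordinates of the jumps of $\mu_R$ are bounded above, uniformly in $R$. Assume also that some function $\Psi\geq0$, independent of $R$ and $O(|x|^3)$ at infinity, satisfies at every $x\in\Z_+^2$
\[
 -L_{\mu_R}\Psi(x)\geq1+x_2,\qquad \sum_y|\mu_R(y)-\mu(y)|\,\Psi(x+y)\to0 .
\]
Then $F_{\mu_R}^k\to F_\mu^k$ for every $k\geq1$.
\end{lem}

\begin{proof}
Since $v_{\mu_R}(j)\leq j+1$ and the upward jumps are bounded, every limit point of $v_{\mu_R}$ is harmonic for the second marginal of $\mu$. Thus $v_{\mu_R}\to v_\mu$. The first condition on $\Psi$ gives $U_{\mu_R}^k\leq\Psi$. The second then shows that every limit point of $U_{\mu_R}^k$ solves \eqref{eq:poisson} with $\ell=k$. By Lemma \ref{lem:pot}(ii), this limit point is $U_\mu^k$.
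\end{proof}

\subsection{A long jump along the axis}
\label{sub:long}
Fix $\mu\in\M_b$ and $\ell\geq1$. For large integers $R$, let $y_R=(R,-\ell)$, and let $m=m(R)$ satisfy
\begin{equation}
\label{eq:m}
 mR^{p-1}\to\infty,\qquad mR^{p-1}\leq\log R.
\end{equation}
In particular $mR^2\to0$. The five moments of orders one and two of a signed measure on $\mathscr S$ can be prescribed freely. So there is a signed measure $\lambda_R$ on $\mathscr S$, with $\|\lambda_R\|=O(mR^2)$, whose first and second moments are opposite to those of $m\one_{y_R}$. Put
\[
 \nu_R=\mu+\lambda_R,\qquad \mu_R=\nu_R+m\one_{y_R}.
\]
For large $R$, the measure $\nu_R$ is positive and $\mu_R\in\M_b$.

\begin{prop}
\label{prop:long}
As $R\to\infty$, we have $F_{\mu_R}^k\to F_\mu^k$ for every $k\geq1$, whereas $V_{\mu_R}\to F_\mu^\ell$.
\end{prop}

\begin{proof}
Constants may depend on $\mu$ and $\ell$, but not on $R$. We take $N$ larger than $\ell$ and than the length of every jump of $\mu$.

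The sums $\sum_y\mu_R(y)f_0(y)$ are bounded above. By \eqref{eq:cubic}, if $N$ is large, the function $\Psi=\hat f_0/(1-3b)$ satisfies $-L_{\mu_R}\Psi\geq1+x_2$. For fixed $x$ we also have $m\Psi(x+y_R)=O(mR^2)$. The first assertion thus follows from Lemma \ref{lem:stable}. We prove the second in three steps, writing $V=V_{\mu_R}$.

\smallskip
\emph{Step 1: a uniform boundary Harnack inequality.} We show that
\begin{equation}
\label{eq:bhp}
 V(x)\leq C(1+\min(x_1,x_2))\,V(R,0),\qquad x\in[0,3R]^2.
\end{equation}
The diagonal entries of $\Sigma_b$ are equal, so both polynomials
\begin{align*}
 g_1(z)&=(z_1-x_1)^2+(z_2+N)(6R-z_2),\\
 g_2(z)&=(z_2+1)(z_2+1+R)-(z_1-R)^2
\end{align*}
define martingales of the unkilled walk associated with $\mu_R$.

Start this walk at $x\in[0,3R]^2$ and stop it when it leaves $[0,4R]^2$. The exit point lies in $[-N,5R]^2$, where $g_1\geq0$. If it lies in $\Z_+^2$, then $g_1\geq R^2$ there. This event has probability at most $g_1(x)/R^2\leq6(x_2+N)/R$. The same argument applies with the coordinates exchanged. By monotonicity of $V$,
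\[
 V(x)\leq C(1+\min(x_1,x_2))\,V(5R,5R)/R.
\]

Next, start at $(R,0)$ and stop on leaving $\{|z_1-R|<R/2,\ 0\leq z_2<R/10\}$. For large $R$, the exit point $z$ satisfies $g_2(z)\leq R^2$. Moreover $g_2(z)\leq0$ if $z_2<0$ or $|z_1-R|\geq R/2$. Since $g_2(R,0)=R+1$, both coordinates of $z$ are at least $R/10$ with probability at least $1/R$. As $mR^2\to0$, the Lindeberg condition holds at scale $R$. By the invariance principle for triangular arrays, the walk then goes on from $z$ to $(5R,5R)+\Z_+^2$, without being killed, with probability at least $c$. Hence $V(R,0)\geq cV(5R,5R)/R$, and \eqref{eq:bhp} follows.

\smallskip
\emph{Step 2: the profile of $V$ near $(R,0)$.} Let $\psi_R(z)=V(z_1+R,z_2)/V(R,0)$. By \eqref{eq:bhp},
\begin{equation}
\label{eq:psi}
 \psi_R(z)\leq C(1+z_2)\qquad\text{if } z_1\leq2R \text{ and } 0\leq z_2\leq3R.
\end{equation}
At a fixed $z\in\Z\times\Z_+$, the function $\psi_R$ is harmonic for $\mu_R$ once $R$ is large, and the term $m\psi_R(z+y_R)$ of that equation tends to $0$. So every limit point of $\psi_R$ is harmonic for $\mu$ on the half-plane, and equals $1$ at the origin. Therefore $\psi_R(z)\to v_\mu(z_2)$.

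\smallskip
\emph{Step 3: the profile of $V$ near the origin.} The function $U_R=V/(mV(R,0))$ satisfies
\begin{equation}
\label{eq:UR}
 -L_{\nu_R}U_R(x)+mU_R(x)=\psi_R(x_1,x_2-\ell).
\end{equation}
Fix $a$ with $\max(3,p-1)<a<p$. By \eqref{eq:psi}, we have $-L_{\nu_R}U_R\leq C|\hat x|^{a-2}$ on $[0,R]^2$. For the measure $\nu_R$ we have $|\mathfrak m|=O(mR)$ and $|\Sigma'|=O(mR^2)$. On the same box, for $R\geq N$, \eqref{eq:homog} gives
\begin{align*}
 L_{\nu_R}\hat w_a&\leq\big(-c+CmR^2+CN^{-1}\big)|\hat x|^{a-2},\\
 L_{\nu_R}\hat u&\leq C\big(mR^{2+p-a}+N^{p-1-a}\big)|\hat x|^{a-2}.
\end{align*}
By \eqref{eq:m}, $mR^{2+p-a}\leq R^{3-a}\log R\to0$. We can therefore fix $N$ so that, for all large $R$, we have $L_{\nu_R}\hat w_a\leq-c|\hat x|^{a-2}$ and $L_{\nu_R}(\hat u+\hat w_a)\leq0$ on $[0,R]^2$.

At the points of $\Z_+^2\setminus[0,R]^2$ that can be reached from the box by one jump of $\nu_R$, \eqref{eq:bhp} gives $U_R\leq C\hat u/(mR^{p-1})$. The maximum principle for $L_{\nu_R}$ now yields
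\[
 U_R\leq C\hat w_a+\frac{C}{mR^{p-1}}(\hat u+\hat w_a)\qquad\text{on }[0,R]^2.
\]
The last coefficient tends to $0$. Hence $U_R$ is bounded at each point, and each of its limit points is $O(|x|^a)$. By \eqref{eq:UR} and Step 2, such a limit point solves \eqref{eq:poisson}. Lemma \ref{lem:pot}(ii) gives $U_R\to U_\mu^\ell$, and so $V=U_R/U_R(0)\to F_\mu^\ell$.
\end{proof}

\subsection{Raising the correlation}
\label{sub:raise}
Very long jumps can also change the covariance without affecting the potentials in the limit.

\begin{prop}
\label{prop:raise}
There is an absolute constant $\kappa\in(0,1/3)$ with the following property. Let $\mu\in\M_b$, $\gamma=\kappa(1-3b)^2$ and
\[
 \mu_R=\mu+\frac{\gamma}{R^2+R}\big(\one_{(-R,-R)}+R\,\one_{(1,1)}\big).
\]
Then $\mu_R\in\M_{b+\gamma}$, and $F_{\mu_R}^k\to F_\mu^k$ as $R\to\infty$, for every $k\geq1$.
\end{prop}

\begin{proof}
The moments are computed directly, and $b+\gamma<1/3$. Let $\varepsilon=(1-3b)/8$ and $t=\hat x_1+\hat x_2$. By \eqref{eq:cubic}, we have $L_\mu\hat f_\varepsilon\leq-3\varepsilon t$ for some $N$ depending only on $\mu$. Further, $L_{\mu_R}\hat f_\varepsilon=L_\mu\hat f_\varepsilon+\gamma B/(R^2+R)$, where
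\[
 B=\hat f_\varepsilon(x-(R,R))-\hat f_\varepsilon(x)+R\big(\hat f_\varepsilon(x+(1,1))-\hat f_\varepsilon(x)\big).
\]
If $x-(R,R)\in\Z_+^2$, the first order terms cancel and $B\leq CR^2t$. Otherwise
\[
 B\leq-\varepsilon t^3+CRt^2\leq CR^2t/\varepsilon.
\]
These constants are absolute. Since $\gamma=64\kappa\varepsilon^2$, a small enough $\kappa$ ensures that $L_{\mu_R}\hat f_\varepsilon\leq-\varepsilon t$. Lemma \ref{lem:stable} applies with $\Psi=\hat f_\varepsilon/\varepsilon$, because $\Psi(x-(R,R))=0$ for fixed $x$ and large $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
\label{sub:ind}

\subsubsection*{Raising one level}
Suppose that we are given $\mu\in\M_b$, distinct levels $\ell_1,\ldots,\ell_n$ and a finite set $A\subset\Z_+^2$. Apply Proposition \ref{prop:long} with $\ell=\ell_i$. For large $R$, the measure $\mu'=\mu_R$ is as close as we wish to $\mu$. On $A$, each $F_{\mu'}^{\ell_j}$ is as close as we wish to $F_\mu^{\ell_j}$, and $V_{\mu'}$ is as close as we wish to $F_\mu^{\ell_i}$.

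Now keep $\mu'$ fixed. By Lemma \ref{lem:pot}(i), $F_{\mu'}^{\ell'}$ is close to $V_{\mu'}$ on $A$ for all large $\ell'$. We may thus replace $\ell_i$ by an arbitrarily large new level, while changing the measure, and all $n$ functions on $A$, arbitrarily little. We call this operation raising the level $\ell_i$.

When $\phi$ is prescribed, we perform it with
\[
 m=R^{1-p}\min\Big\{\log R,\ \big(R^{p-1}/(1+\phi(|y_R|))\big)^{1/2}\Big\}.
\]
This choice satisfies \eqref{eq:m}, and also $m\phi(|y_R|)\to0$.

\subsubsection*{The induction}
Let $b=(1+\varrho)/(1-\varrho)\leq1/3$. If $b<1/3$, put $b_n=b$ for all $n$. If $b=1/3$, put $b_1=1/4$ and $b_{n+1}=b_n+\kappa(1-3b_n)^2$, so that $b_n\uparrow1/3$. We construct measures $\mu_n\in\M_{b_n}$ and distinct levels $\ell_{n,1},\ldots,\ell_{n,n}\geq n$, and we write $F_{n,i}=F_{\mu_n}^{\ell_{n,i}}$. To begin, take any $\mu_1\in\M_{b_1}$, and set $\ell_{1,1}=1$, $A_0=\emptyset$ and $\eta_0=\frac12\min_{\mathscr S}\mu_1$.

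At stage $n$, the functions $F_{n,1},\ldots,F_{n,n}$ are linearly independent. Choose a finite set $A_n\supset A_{n-1}\cup\{0,\ldots,n\}^2$ and $\eta_n\in(0,\eta_{n-1}/2]$ such that any $n$ functions that are respectively within $2\eta_n$ of them on $A_n$ are independent too. Raise the $n$ levels, one after the other, to distinct values larger than $n$. If $b=1/3$, then apply Proposition \ref{prop:raise} with some $R\geq n$. Call the resulting measure $\mu_{n+1}$. These operations can be carried out so that
\[
 \|\mu_{n+1}-\mu_n\|\leq\eta_n,\qquad \max_{i\leq n}\max_{A_n}|F_{n+1,i}-F_{n,i}|\leq\eta_n .
\]
If $\phi$ is prescribed, we also arrange that the $n$ quantities $m\phi(|y_R|)$ have sum at most $\eta_n$. Finally we pick one more level $\ell_{n+1,n+1}>n$, different from the others.

\subsubsection*{The limit}
The measures $\mu_n$ converge in total variation to a finite measure $\mu$. It charges every point of $\mathscr S$, so the killed walk is irreducible. Outside $\mathscr S$ the masses $\mu_n(y)$ increase with $n$, and the second moments remain bounded. By monotone and dominated convergence, $\mu$ has zero mean and second moments $\Sigma_b$. When $\phi$ is prescribed, $\sum_y\mu(y)\phi(|y|)$ is finite.

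For each $i$, the functions $F_{n,i}$ converge to some $h_i\geq0$ with $h_i(0)=1$. For $i\leq n$ we have $|h_i-F_{n,i}|\leq2\eta_n$ on $A_n$, so the $h_i$ are linearly independent.

It remains to check harmonicity at a given $x$. For $n>x_2$ we have $L_{\mu_n}F_{n,i}(x)=0$. Moreover, every long jump created at such a stage has second coordinate at most $-n$, and takes $x$ out of the quarter plane. These equations therefore involve the values of $F_{n,i}$ on a fixed finite set only. Letting $n\to\infty$ gives $L_\mu h_i(x)=0$.\qed

\section{Applications}
\label{sec:appl}

\subsection{Martin boundary in the quarter plane}
The minimal Martin boundary is the set of normalized minimal harmonic functions. If it is finite, the positive harmonic functions span a finite-dimensional space. In \eqref{eq:p}, the condition $p<3$ is equivalent to $\varrho>-1/2$. Our two theorems thus give the following answer to \cite[Conjecture 1]{Ra}.

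\begin{cor}
Consider the zero drift walks with square integrable increments and correlation $\varrho\in(-1,1)$ that are irreducible when killed outside $\Z_+^2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\varrho>-1/2$, the minimal Martin boundary of each of them has at most one point.
\item If $\varrho\leq-1/2$, some of them have an infinite minimal Martin boundary.
\end{enumerate}
\end{cor}

Since $p\to\infty$ as $\varrho\to-1$, there are counterexamples with a finite moment of any given order.

\subsection{Higher dimensions}
The cone $\R_+^2\times\R^{d-2}$ has the exponent of its planar factor, provided that the other coordinates are uncorrelated with the first two. Add nearest neighbor steps in those coordinates to a walk of Theorem \ref{thm:counter}. Its harmonic functions remain harmonic. So the order $p-1$ in Theorem \ref{thm:main} cannot be lowered in any dimension $d\geq2$.

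\subsection{Remaining questions}
Theorem \ref{thm:main} is a statement about harmonic functions. Unlike \cite{DRTW}, it does not assert that the Martin kernel converges, and it does not exclude boundary points whose kernels are only superharmonic. We have not found a necessary and sufficient condition for existence, and we have not shown that the order $p-1$ is optimal for each individual cone with $p>3$.

\appendix

\section{Proof of the growth lemma}
\label{sec:app}

We correct the Brownian harmonic function so as to obtain a subsolution for the walk. Corrections of this general kind are used in \cite{Va,DW24}. The one below requires no smoothness of $\partial K$.

\subsection*{Properties of $u$}
The Brownian survival probability in $K$ up to time $t$ is equivalent to a constant times $u(x)t^{-p/2}$ \cite{BS}. Hence $u$ is non-decreasing for $\preceq$. We recall why, in the interior of $K$ and with $\delta=\delta(x)$,
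\begin{equation}
\label{eq:u}
 c\delta^p\leq u\leq C\delta|x|^{p-1},\qquad |D^ku|\leq Cu/\delta^k\quad(k\leq3),\qquad |\nabla u|\geq cu/\delta .
\end{equation}
The first inequality follows from \eqref{eq:order}, and the bounds on $D^ku$ are the usual interior estimates. Let $x'\in\partial K$ be a point nearest to $x$. Comparison with the harmonic measure of a half-ball gives
\[
 u(y)\leq C\frac{|y-x'|}{\rho}\sup_{K\cap B(x',\rho)}u,\qquad y\in K\cap B(x',\rho).
\]
The choice $\rho=|x|$ gives the upper bound on $u$. For $\rho=\delta$, the supremum is at most $u(x+2\delta e)\leq Cu(x)$, by monotonicity and Harnack's inequality. So $u(y)\leq u(x)/2$ at $y=x'+c(x-x')$, and $|\nabla u|\geq u(x)/(2\delta)$ at some point of the segment $[y,x]$. Monotonicity in all the directions of $B(e,1)$ gives $|\nabla u|\leq e\cdot\nabla u$. Harnack's inequality for the positive harmonic function $e\cdot\nabla u$ then proves the last bound in \eqref{eq:u}.

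Put $v=u^{q/p}$. It satisfies \eqref{eq:u} with $q$ in place of $p$, it is comparable to $v(x)$ on $B(x,\delta/2)$, and
\begin{equation}
\label{eq:lapv}
 \Delta v=(1-p/q)\,|\nabla v|^2/v .
\end{equation}

\subsection*{The subsolution}
For $t>0$, define
\[
 \varepsilon(t)=\E\Big[\frac{|X|^3}{t+|X|}\Big]+t^{-1/q},\qquad \psi(t)=\varepsilon(t^{1/(2q)}).
\]
Both functions decrease to $0$, with $|t\varepsilon'|\leq\varepsilon$ and $|t\psi'|\leq\psi$. Under (M$_2$), the integral $\int_1^\infty\psi(t)\,\mathrm dt/t$ is finite.

Let $A>0$ and $b\in(0,1)$ be constants to be chosen. If $q>p$, let $\Phi(t)=t$. If $q=p$, take $v_0$ so large that $A\psi(v_0)\leq1$ and $A\int_{v_0}^\infty\psi(t)\,\mathrm dt/t\leq1$. Then let $\Phi$ be the $C^1$ function equal to $t$ on $[0,v_0]$, with $\Phi''(t)=A\psi(t)/t$ for $t>v_0$. In both cases $t\leq\Phi(t)\leq2t$, and $|\Phi^{(k)}(t)|\leq2t^{1-k}$ for $k\leq3$ and large $t$.

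For $r\geq1$ and a large constant $v_1$, set
\[
 W=\Phi(v)+\frac{v^{1+1/q}}{r}-|x|^{q-1/2}-b\,\frac{|x|^{2q}}{r^q}
\]
and $D=\{x\in E:\ W(x)>0,\ v_1<v(x)<r^q\}$. We claim that $A$, $b$ and $v_1$ can be chosen, independently of $r$, so that
\begin{equation}
\label{eq:sub}
 PW^+\geq W^+\quad\text{on }D.
\end{equation}
In the proof of this claim, $v_1$ is large in terms of $A$, and the constants $c,C$ do not depend on $A$, $b$ or $r$.

Let $x\in D$. Then
\begin{equation}
\label{eq:onD}
 |x|^{q-1/2}\leq3v,\qquad b|x|^{2q}\leq3vr^q .
\end{equation}
With \eqref{eq:u}, this gives $\delta\geq c|x|^{1/2}\geq cv^{1/(2q)}$. Therefore $\varepsilon(\delta)$ and $|x|^{-1/(2q)}$ are both at most $C\psi(v)$. It also follows from \eqref{eq:onD} that $|D^kW|\leq Cv(x)/\delta^k$ on $B(x,\delta/2)$, for $0\leq k\leq3$. By \ref{H1} and Taylor's formula,
\begin{align*}
 &\big|\E[W(x+X);\,|X|\leq\delta/2]-W(x)-\tfrac12\Delta W(x)\big|\\
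 &\qquad\leq C\frac v{\delta^2}\Big(\E[|X|^2;\,|X|>\delta/2]+\delta^{-1}\E[|X|^3;\,|X|\leq\delta/2]\Big)
 \leq C\psi(v)\frac v{\delta^2}.
\end{align*}

We now estimate the four terms of $\Delta W$. By \eqref{eq:u} and \eqref{eq:lapv},
\[
 \Delta\Phi(v)\geq cA\psi(v)\frac v{\delta^2},\qquad
 \Delta v^{1+1/q}\geq c\,\frac{v^{1+1/q}}{\delta^2}\geq c\,v^{1-1/q}.
\]
When $q>p$, the first of these holds because $A\psi(v_1)\leq1-p/q$ for large $v_1$. Next, by \eqref{eq:onD} and the inequalities $\delta\leq|x|$ and $\delta\leq Cv^{1/q}$,
\begin{align*}
 \big|\Delta|x|^{q-1/2}\big|&\leq Cv^{1-1/q}|x|^{-1-1/(2q)}\leq C\psi(v)\,v/\delta^2,\\
 br^{-q}\Delta|x|^{2q}&\leq Cb^{1/q}v^{1-1/q}/r.
\end{align*}
Altogether,
\[
 PW^+(x)-W(x)\geq(cA-C)\psi(v)\frac v{\delta^2}+(c-Cb^{1/q})\frac{v^{1-1/q}}r .
\]
Taking $A$ large and $b$ small proves \eqref{eq:sub}. From now on $A$, $b$ and $v_1$ are fixed.

\begin{proof}[Proof of Lemma \ref{lem:growth}]
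We may assume that $f$ is positive. Since $q>1$, the inequality $W(x)>0$ forces $|x|\leq Cr$, and hence $W(x)\leq Cr^q$. In particular $D$ is finite.

Let $x\in E\setminus D$ with $W(x)>0$. If $v(x)\leq v_1$, then $W(x)$ is at most a constant $C_0$. Otherwise $v(x)\geq r^q$, so $\delta(x)\geq cr$ by \eqref{eq:u}, and $f(x)\geq cf^*(r)$ by Lemma \ref{lem:harnack}. Thus
\[
 W^+\leq C_0+Cr^qf/f^*(r)
\]
on $E\setminus D$. The right-hand side is superharmonic. By \eqref{eq:sub} and the maximum principle, the inequality holds on $D$ as well.

There are constants $s_0$ and $c_2>0$ such that $W(se)\geq v(e)s^q/2\geq2C_0$ for all integers $s\in[s_0,c_2r]$. Evaluating at $se$ gives $f^*(r)\leq C(r/s)^qf^*(s)$ for these $s$. Lemma \ref{lem:harnack}(i) extends the bound to all $1\leq s\leq r$.
\end{proof}

\end{document}
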